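\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CG}{\mathcal{C}_G}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Triangulations of Cosmological Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cosmological polytope of a connected graph is known to have a regular unimodular triangulation.
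We construct one in which no minimal non-face is larger than the length of a longest cycle of the graph, or than two if there is no cycle, and we show that this is best possible for every graph.
This determines the least degree of a Gr\"obner basis of the toric ideal, as well as the graphs for which the polytope has a flag unimodular triangulation or a Koszul toric ring.
We also solve the problem of describing the triangulations with the minimum number of facets.
They are exactly those that introduce no new vertices, their $h$-polynomial is given by the forests of the graph, and each of them refines to a unimodular triangulation.
For the regular ones we list the facets, which yields formulas for the canonical form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Let $G=(V,E)$ be a connected, undirected graph with $n$ vertices and $m\geq 1$ edges, where loops and parallel edges are allowed.
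Write $x_k$, $k\in V\cup E$, for the standard basis of $\RR^{V\cup E}$.
Arkani-Hamed, Benincasa and Postnikov \cite{ABP} associated to $G$ the \emph{cosmological polytope}
\[
\CG=\conv\{x_i+x_j-x_e,\ x_i-x_j+x_e,\ -x_i+x_j+x_e~:~e=ij\in E\},
\]
a lattice polytope of dimension $n+m-1$.
Its canonical form, in the sense of positive geometries \cite{ABL}, encodes the term of a cosmological wavefunction that belongs to the Feynman diagram $G$.
Canonical forms are additive over the facets (maximal simplices) of a triangulation \cite{Lam}, so every triangulation of $\CG$ gives a formula for this term.

Juhnke, Solus and Venturello \cite[Corollary 2.10]{JSV} proved that $\CG$ always has a regular unimodular triangulation.
They obtained it from a Gr\"obner basis of the toric ideal $I_{\CG}$ with respect to what they call a good term order.
Bruckamp et al.\ \cite{BGJLS} used these triangulations to compute $h^*$-polynomials of multitrees and multicycles, and found a smaller generating set of $I_{\CG}$, made of quadrics and of binomials attached to cycles.
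Benjes, Ferry and Schr\"oter \cite{BFS} then enumerated the facets of good triangulations for all graphs and expressed the $h^*$-polynomial through the Tutte polynomial, which settled the first two of the three problems posed in \cite{JSV}.
The faces of $\CG$ are studied in \cite{KM}, and triangulations of its dual in \cite{BDFJ}.

The natural strengthening of the existence theorem asks for a regular unimodular triangulation that is \emph{flag}, meaning that all minimal non-faces have two elements; see \cite{HPPS}.
Good triangulations can be far from flag.
The one chosen in \cite{JSV} for the path with $m$ edges has a minimal non-face with $m+1$ elements.
Our main result determines, for every graph, how small the minimal non-faces can be made.
A \emph{cycle} will always have length at least two, so that two parallel edges form a cycle and a loop does not.
We let $c(G)$ be the length of a longest cycle of $G$, and we set $c(G)=2$ if there is none.

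\begin{thmx}[Theorem~\ref{thm: optimal}]
\label{thm: A}
The polytope $\CG$ has a regular unimodular triangulation whose minimal non-faces have at most $c(G)$ elements, and every unimodular triangulation of $\CG$ has a minimal non-face with $c(G)$ elements.
The ideal $I_{\CG}$ has a Gr\"obner basis of degree $c(G)$ with squarefree initial terms, and it is not generated in smaller degrees.
\end{thmx}

In particular, $\CG$ has a regular unimodular flag triangulation if and only if $G$ has no cycle of length three or more, and the same condition characterizes the Koszul property (Corollary~\ref{cor: flag}).

The triangulation in Theorem~\ref{thm: A} refines one that is optimal in a second sense.
The remaining problem of \cite{JSV}, Problem 6.3, asks for the triangulations of $\CG$ with the minimum number of facets.
We call them \emph{minimal}.
A \emph{forest} of $G$ is a set of edges containing no loop and no cycle, and we put $\Phi_G(q)=\sum_F q^{|F|}$, summed over all forests.

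\begin{thmx}[Proposition~\ref{prop: refine}, Theorems~\ref{thm: h} and~\ref{thm: minimal}]
\label{thm: B}
Every triangulation of $\CG$, with arbitrary real vertices, has at least $2^{m-n}\Phi_G(1)$ facets.
Equality holds if and only if all its vertices are vertices of $\CG$.
Every minimal triangulation has $h$-polynomial $(1+q)^{m-n}\Phi_G(q)$ and has a unimodular refinement, which is regular if the triangulation is.
\end{thmx}

For trees the minimum is $2^{m-1}$, the number of facets observed in the experiments of \cite{JSV}.
For the $n$-cycle it is $2^n-1$.
To compute canonical forms one needs the facets themselves.

\begin{thmx}[Theorem~\ref{thm: facets}, Corollary~\ref{cor: form}]
\label{thm: C}
For every $G$, the facets of every regular minimal triangulation of $\CG$ are given by an explicit rule in terms of the forests of $G$.
Each such triangulation expresses the canonical form of $\CG$ as an explicit sum of $2^{m-n}\Phi_G(1)$ terms.
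\end{thmx}

We work throughout with coordinates in which $\CG$ is the root polytope of a directed graph.
These coordinates are due to Arkani-Hamed, Figueiredo, Glew and Vaz\~ao \cite{AFGV}, and the root polytope model was found concurrently by Forcey and Glew \cite{FG}.
The correspondence between simplices of a root polytope and spanning trees goes back to Postnikov \cite[Section 12]{Postnikov}; see \cite{KT} for directed graphs.
The marked forests of Section~\ref{sec: minimal} are modelled on the decorated graphs of \cite{JSV,BFS}, and the barycenter of the points $x_i$, $i\in V$, also serves as a reference point in \cite{BFS}.

\section{Simplices in the Cosmological Polytope}
\label{sec: simplices}

In this section, we describe the simplices spanned by vertices of $\CG$ and show how to refine them.
For an edge $e=ij$ we write
\[
t_e=x_i+x_j-x_e,\qquad y_{ie}=2x_i-t_e,\qquad y_{je}=2x_j-t_e,
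\]
and call these the points \emph{over} $e$.
If $e$ is a loop there are only two of them, and $y_{ie}=x_e$.
The set $A_G$ of all these points is the vertex set of $\CG$, and the lattice points of $\CG$ are the points of $A_G$ and the basis vectors $x_k$ (see \cite[Section 2]{BFS}).
Any two points over the same edge have a lattice point as their midpoint:
\begin{equation}
\label{eqn: midpoints}
t_e+y_{ie}=2x_i,\qquad y_{ie}+y_{je}=2x_e.
\end{equation}
We identify simplices with their vertex sets.
All points of $\CG$ have coordinate sum one, so the normalized volume of a full-dimensional simplex $S\subset\CG$ is $|\det S|$.
A \emph{vertex triangulation} of $\CG$ is a triangulation with vertices in $A_G$, and a \emph{lattice triangulation} is one whose vertices are lattice points.

\begin{definition}
Let $D_G$ be the directed graph on the node set $\{*\}\cup E\cup V$ with an arc $*\to e$ for every $e\in E$ and an arc $e\to i$ for every end $i$ of $e$.
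Put $b_*=0$, $b_e=t_e$ and $b_i=2x_i$.
We identify the arc $\alpha\to\beta$ with the point $b_\beta-b_\alpha$.
Thus $*\to e$ is $t_e$, the arc $e\to i$ is $y_{ie}$, and $A_G$ is the set of arcs of $D_G$.
\end{definition}

Cycles and spanning trees of $D_G$ refer to the underlying undirected graph.

\begin{lemma}
\label{lem: trees}
A set $S\subseteq A_G$ is a full-dimensional simplex if and only if it is a spanning tree of $D_G$.
In this case $|\det S|=2^n$.
\end{lemma}

\begin{proof}
The vectors $b_\alpha$, $\alpha\neq *$, form a basis with determinant $\pm2^n$.
If $S$ is a spanning tree, then each $b_\alpha$ is the signed sum of the arcs on the path from $*$ to $\alpha$ in $S$.
Hence $S$ generates the same lattice as this basis.
Any other set of $n+m$ arcs contains a cycle, and the signed sum along a cycle is zero.
\end{proof}

\begin{definition}
Let $S$ be a spanning tree of $D_G$, and let $S_e\neq\emptyset$ be the set of its points over $e=ij$.
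We call $e$ \emph{squiggly} if $S_e=\{t_e\}$, \emph{directed} if $S_e$ consists of a single $y$-point, and \emph{double} if $S_e$ consists of two $y$-points.
A pair $(i,e)$ with $t_e,y_{ie}\in S$ is an \emph{anchor} at $i$, and then $e$ is an \emph{anchoring edge}.
An anchoring edge with $|S_e|=3$ is called \emph{triple}.
We write $F_S$ for the set of double edges and $Q_S$ for the set of squiggly edges.
\end{definition}

For $p\in\RR^{V\cup E}$ let $p=\sum_{a\in S}\lambda_a(p)\,a$ be its expansion in the basis $S$.
Comparing $e$-th coordinates, we see that if $S_e=\{a\}$, then
\begin{equation}
\label{eqn: single}
\lambda_a(p)=-p_e\ \text{ if $e$ is squiggly},\qquad \lambda_a(p)=p_e\ \text{ if $e$ is directed}.
\end{equation}

\begin{lemma}
\label{lem: anchors}
Let $S$ be a spanning tree of $D_G$ and let $u=\sum_{i\in V}x_i$.
\begin{enumerate}
\item $F_S$ is a forest, and each component of $(V,F_S)$ has exactly one anchor.
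\item $\lambda_a(u)$ is zero for the points over squiggly and directed edges, and positive for the points of $S$ over anchoring edges.
Over a double edge it is positive for one point and negative for the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The path in $S$ from $*$ to a vertex $i\in V$ starts with the two arcs of an anchor and then passes through double edges only.
So every component has an anchor.
A cycle of double edges, or two anchors in one component, would give a cycle in $S$.
This proves (1).

Now write $2x_i$ as the signed sum along this path.
The two arcs of the anchor occur with sign $+$, and a double edge $e$ traversed from $j$ to $k$ contributes $y_{ke}-y_{je}$.
Each double edge is always traversed away from the anchor of its component.
Summing over $i$ gives (2).
\end{proof}

\begin{lemma}
\label{lem: forest}
Let $F$ be a forest, and let $p=\sum_a\mu_a a$ be a nonnegative combination of lattice points of $\CG$ such that $\sum_{i\in V}p_i=0$ and $p_e=0$ for $e\notin F$.
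Then only the points $y_{ie},y_{je},x_e$ with $e=ij\in F$ occur, their coefficients add up to $p_e$ for each $e\in F$, and the differences $\mu_{y_{ie}}-\mu_{y_{je}}$ are determined by $p$.
\end{lemma}

\begin{proof}
The sum of the $V$-coordinates is positive on the points $t_e$ and $x_i$ and vanishes on all other lattice points, so the former do not occur.
The $e$-th coordinate is then the sum of the coefficients of the $y$-points over $e$ and of $x_e$.
Finally, the $V$-part of $p$ is $\sum_{e=ij\in F}(\mu_{y_{ie}}-\mu_{y_{je}})(x_i-x_j)$, and the vectors $x_i-x_j$ of a forest are linearly independent.
\end{proof}

\subsection{Regular unimodular triangulations}
\label{subsec: reg tri}

We refer to \cite{DRS} for the following facts on regular triangulations.
Let $\omega\colon A_G\to\RR$ be a height function.
A linear functional $\ell$ is \emph{feasible} if $\ell(a)\leq\omega(a)$ for all $a\in A_G$, and its \emph{tight set} consists of the points where equality holds.
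We call $\omega$ \emph{generic} if its signed sum along every cycle of $D_G$ is nonzero.
In that case tight sets contain no cycle, and their subsets are the faces of a regular vertex triangulation $\T_\omega$.
Every regular vertex triangulation arises in this way.
Since the points $t_e$ are linearly independent, we may subtract a linear function from $\omega$, and so we always assume that $\omega(t_e)=0$.
We abbreviate $\omega_{ie}=\omega(y_{ie})$.

To \emph{bisect} an edge $\{a,b\}$ of a triangulation $\Delta$ is to perform the stellar subdivision at its midpoint $z$.
The faces of the result are the faces $\sigma\in\Delta$ with $\{a,b\}\not\subseteq\sigma$, together with the sets $\sigma\cup\{z\}$ for those $\sigma$ that also satisfy $\sigma\cup\{a,b\}\in\Delta$.

\begin{lemma}
\label{lem: bisect}
Let $\Delta'$ arise from $\Delta$ by bisecting an edge.
If $\Delta$ is regular, then so is $\Delta'$.
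If all minimal non-faces of $\Delta$ have at most $k$ elements, where $k\geq2$, then the same holds for $\Delta'$.
\end{lemma}

\begin{proof}
For regularity, give $z$ a height slightly below the average of the heights of $a$ and $b$; this is a pulling refinement \cite[Section 4.3]{DRS}.
Let $N\neq\{a,b\}$ be a minimal non-face of $\Delta'$.
Then $\{a,b\}\not\subseteq N$.
If $z\notin N$, then $N$ is a minimal non-face of $\Delta$.
If $z\in N$, then $\sigma=N\setminus\{z\}$ is a face of $\Delta$ and $\sigma\cup\{a,b\}$ is not.
The latter set contains a minimal non-face $M$ of $\Delta$, which must meet $\{a,b\}$.
Now $(M\setminus\{a,b\})\cup\{z\}$ is a non-face of $\Delta'$ contained in $N$.
It therefore equals $N$, and $|N|\leq|M|\leq k$.
\end{proof}

\begin{proposition}
\label{prop: refine}
Let $\T$ be a vertex triangulation of $\CG$.
Bisect, in any order, all edges of $\T$ whose two endpoints lie over the same edge of $G$.
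The resulting triangulation $\widehat{\T}$ is unimodular, and it is regular if $\T$ is.
\end{proposition}

\begin{proof}
By \eqref{eqn: midpoints}, all new vertices are lattice points.
A facet $S$ of $\T$ is the join of the simplices $S_e$, and each bisection of an edge of $S$ takes place within one factor.
A factor that is a segment is cut into two pieces.
A factor that is a triangle is cut into four, since bisecting each of its three sides adds one piece.
So $S$ is cut into $\prod_e2^{|S_e|-1}=2^n$ lattice simplices, namely the joins of one piece from each factor.
Their normalized volumes add up to $2^n$ by Lemma~\ref{lem: trees}, so each of them is unimodular.
Regularity follows from Lemma~\ref{lem: bisect}.
\end{proof}

This gives a new proof of the existence theorem of \cite{JSV}.
One may ask whether all triangulations that use every lattice point are unimodular.
This has a complete answer.

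\begin{proposition}
\label{prop: fine}
Every triangulation of $\CG$ with vertex set $\CG\cap\mathbb{Z}^{V\cup E}$ is unimodular if and only if $G$ has no cycle.
\end{proposition}

\begin{proof}
Let $S$ be a facet of such a triangulation.
By \eqref{eqn: midpoints} it contains at most one point over each edge $e$, and possibly $x_e$ in addition.
If it contains both $x_e$ and another point over $e=ij$, a column operation turns that point into $\pm x_i\pm x_j$.
Expanding along the rows indexed by $E$, we see that $\det S$ is, up to sign, the determinant of a matrix whose columns are unit vectors $x_i$ and vectors $\pm x_i\pm x_j$ for distinct non-loop edges $ij$.
If $G$ has no cycle, then every square submatrix has a row or column with at most one nonzero entry.
By induction $|\det S|=1$.

Conversely, let $G$ have a cycle with vertices $i_1,\dots,i_k$ and edges $e_s=i_si_{s+1}$, with indices taken modulo $k$.
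Let $S$ consist of $t_{e_k}$, the points $y_{i_se_s}$ for $s<k$, all $x_e$ with $e\in E$, and the $x_i$ for vertices $i$ off the cycle.
The same expansion gives $|\det S|=2$, so the half-open parallelepiped spanned by $S$ contains exactly one nonzero lattice point.
This point is
\[
\tfrac12\Big(t_{e_k}+x_{e_k}+\sum_{s<k}(y_{i_se_s}+x_{e_s})\Big)=x_{i_1}+\sum_{s<k}x_{e_s},
\]
and its coordinate sum is $k\geq2$.
Hence $\conv S$ contains no lattice point other than its vertices.
Take a placing triangulation that starts with $S$, and insert all unused lattice points by stellar subdivisions.
The result uses every lattice point and has $S$ as a facet.
\end{proof}

\section{Gr\"obner Bases of Minimum Degree}
\label{sec: grobner}

In this section, we prove Theorem~\ref{thm: A}.
By Lemma~\ref{lem: bisect} and Proposition~\ref{prop: refine}, the main task is to find a regular vertex triangulation with small non-faces.

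Fix a depth-first search tree $T$ of $G$ with root $r$.
We count each vertex among its own ancestors and descendants.
The only property of $T$ that we use is that every edge of $G$ joins a vertex to one of its ancestors \cite[Section 1.5]{Diestel}.
An edge that is not a loop thus has an \emph{upper} end, the ancestor, and a \emph{lower} end.

Choose a bijection $\kappa\colon E\to\{1,\dots,m\}$ such that the edges of $T$ come first and $\kappa$ increases along every path of $T$ that starts at $r$.
For $i\in V$, let $\kappa(i)$ be the least value of $\kappa$ on an edge incident to $i$.
Then $\kappa(r)=1$, and for $i\neq r$ the minimum is attained at the edge of $T$ that joins $i$ to its parent.

\begin{definition}
\label{def: dfs}
The \emph{depth-first height function} is given by $\omega(t_e)=0$ and
\[
\omega_{ie}=\begin{cases}\kappa(e)+2^{-\kappa(e)}&\text{if $e$ is not a loop and $i$ is its lower end},\\ \kappa(e)&\text{otherwise}.\end{cases}
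\]
\end{definition}

We consider two types of subsets of $A_G$.
\begin{itemize}
\item[(I)] Let $i_1,\dots,i_k$ and $e_s=i_si_{s+1}$, with $i_{k+1}=i_1$, be the vertices and edges of a cycle of $G$, listed in such a direction that the edge with the least value of $\kappa$ is traversed from its lower to its upper end.
Then $\{y_{i_1e_1},\dots,y_{i_ke_k}\}$ is an \emph{obstruction of type I}.
\item[(II)] Let $k\geq1$, let $i_1,\dots,i_k$ be distinct vertices, and let $e_0,\dots,e_k$ be distinct edges such that $i_s$ is incident to $e_{s-1}$ and $e_s$ for all $s$.
If $\kappa(e_0)<\kappa(e_k)$, then $\{y_{i_1e_1},\dots,y_{i_ke_k},t_{e_k}\}$ is an \emph{obstruction of type II}.
\end{itemize}

\begin{lemma}
\label{lem: obstructions}
The depth-first height function $\omega$ is generic, and a set $S\subseteq A_G$ is a face of $\T_\omega$ if and only if it contains no obstruction.
\end{lemma}

\begin{proof}
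Assign to each arc $a$ of $D_G$ the length $\omega(a)$ if it is traversed forwards and $-\omega(a)$ if it is traversed backwards.
We first compute the lengths of the cycles of $D_G$, each taken with a direction of traversal.

A cycle that avoids $*$ has the form $i_1,e_1,i_2,\dots,i_k,e_k,i_1$ for a cycle of $G$, and its backward arcs are the $y_{i_se_s}$.
Its length is $\sum_s\pm2^{-\kappa(e_s)}$, with a minus sign exactly for the edges traversed from the lower to the upper end.
This sum is nonzero and has the sign of its largest term.

A cycle through $*$ has the form $*,e_0,i_1,e_1,\dots,i_k,e_k,*$, and its backward arcs are the $y_{i_se_s}$ and $t_{e_k}$.
Its length differs from $\kappa(e_0)-\kappa(e_k)$ by at most $\sum_{s=0}^k2^{-\kappa(e_s)}<1$.
So it is nonzero, and it is negative if and only if $\kappa(e_0)<\kappa(e_k)$.

Hence $\omega$ is generic, and the obstructions are exactly the sets of backward arcs of cycles of negative length.
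Now $S$ is a face if and only if some feasible functional $\ell$ is tight on $S$.
With $\pi(\alpha)=\ell(b_\alpha)$, this asks for a function $\pi$ on the nodes such that $\pi(\beta)-\pi(\alpha)$ is at most the length of the step from $\alpha$ to $\beta$, where all forward steps and the backward steps along arcs of $S$ are allowed.
(The condition $\pi(*)=0$ is met by adding a constant.)
Such a potential exists if and only if no cycle of allowed steps has negative length \cite[Theorem 8.2]{Schrijver}.
Since going back and forth along one arc has length zero, the claim follows.
\end{proof}

\begin{proposition}
\label{prop: upper}
For the depth-first height function $\omega$, every minimal non-face of $\T_\omega$ has at most $c(G)$ elements.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: obstructions}, a minimal non-face $N$ is an obstruction that properly contains no other obstruction.
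If it has type I, then $|N|$ is the length of a cycle.
So let $N=\{y_{i_1e_1},\dots,y_{i_ke_k},t_{e_k}\}$ have type II.
Since $c(G)\geq2$, we may assume that $k\geq2$.

We have $\kappa(i_1)\leq\kappa(e_0)<\kappa(e_k)$.
Let $s$ be the largest index with $\kappa(i_s)<\kappa(e_k)$, and let $g$ be an edge at $i_s$ with $\kappa(g)<\kappa(e_k)$.
By the choice of $s$, the edge $g$ is not incident to $i_{s+1},\dots,i_k$, so it differs from $e_s,\dots,e_k$.
Hence $\{y_{i_se_s},\dots,y_{i_ke_k},t_{e_k}\}$ is an obstruction, and minimality forces $s=1$.
That is,
\begin{equation}
\label{eqn: late}
\kappa(i_1)<\kappa(e_k)\leq\kappa(i_s)\qquad\text{for }2\leq s\leq k.
\end{equation}

Put $v=i_k$.
By \eqref{eqn: late} we have $\kappa(v)=\kappa(e_k)>1$.
Therefore $v\neq r$, and $e_k$ is the edge of $T$ joining $v$ to its parent.
It follows that $\kappa(w)<\kappa(e_k)$ for all proper ancestors $w$ of $v$, and that $\kappa(w)\geq\kappa(e_k)$ for all descendants $w$ of $v$.
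In particular, $i_1$ is not a descendant of $v$.
Let $i_j$ be the last vertex of the path $i_1,\dots,i_k$ that is not a descendant of $v$.
It is adjacent to a descendant of $v$, so it is a proper ancestor of $v$, because $T$ is a depth-first search tree.
By \eqref{eqn: late} we get $j=1$.

Thus $i_1$ is a proper ancestor of $v$, and $i_2,\dots,i_k$ are descendants of $v$.
The path in $T$ from $v$ up to $i_1$ has some length $d\geq1$ and begins with $e_k$.
Together with $e_1,\dots,e_{k-1}$ it forms a cycle of length $k-1+d$.
We distinguish two cases.

{\sf Case 1:} $d=1$.
The cycle has the edges $e_1,\dots,e_k$.
Each of them is incident to one of $i_2,\dots,i_k$, so by \eqref{eqn: late} the least value of $\kappa$ is attained at $e_k$.
This edge is traversed from its lower end $v$ to its upper end $i_1$.
Hence $N\setminus\{t_{e_k}\}$ is an obstruction of type I, which contradicts the minimality of $N$.

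{\sf Case 2:} $d\geq2$.
Then $|N|=k+1\leq k-1+d\leq c(G)$, as claimed.
\end{proof}

We turn to the lower bound.
Let $K$ be a field and let $R_G$ be the polynomial ring over $K$ with one variable for each lattice point of $\CG$.
The \emph{toric ideal} $I_{\CG}\subset R_G$ is spanned by the differences of monomials whose lattice points have the same sum.
We call this sum the \emph{multidegree} of the monomial.

\begin{lemma}
\label{lem: lower}
Suppose that $G$ has a cycle of length $k$.
Then every lattice triangulation of $\CG$ has a minimal non-face with $k$ elements, and $I_{\CG}$ has a minimal generator of degree $k$.
\end{lemma}

\begin{proof}
Let the cycle have the edges $e_s=i_si_{s+1}$, with indices taken modulo $k$.
The sets
\[
Y^+=\{y_{i_se_s}\}_s,\qquad Y^-=\{y_{i_{s+1}e_s}\}_s,\qquad Y^0=\{x_{e_s}\}_s
\]
are pairwise disjoint and have the same sum $\sum_sx_{e_s}$.
In particular, $Y^+$ and $Y^-$ have the same barycenter, so they cannot both be faces of a triangulation.

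Let $Y$ be a nonempty proper subset of $Y^+$ or of $Y^-$.
Its barycenter $p$ is a convex combination, with coefficients $\mu_a$, of the vertices of some face of the given lattice triangulation.
The edges underlying $Y$ form a forest.
For $y_{ie}\in Y$ and $e=ij$, Lemma~\ref{lem: forest} gives $\mu_{y_{ie}}-\mu_{y_{je}}=1/|Y|$, so $y_{ie}$ belongs to that face.
Hence $Y$ is a face, and one of $Y^+$ and $Y^-$ is a minimal non-face.

Now consider a monomial of multidegree $\sum_sx_{e_s}$.
As in the proof of Lemma~\ref{lem: forest}, it consists of exactly one of $y_{i_se_s}$, $x_{e_s}$, $y_{i_{s+1}e_s}$ for each $s$.
Its $V$-part is $\sum_s\epsilon_s(x_{i_s}-x_{i_{s+1}})$ with $\epsilon_s\in\{1,0,-1\}$, and this vanishes only if all $\epsilon_s$ are equal.
So the only monomials of this multidegree are those of $Y^+$, $Y^0$ and $Y^-$.
They are pairwise coprime, so no binomial of this multidegree is a multiple of a binomial of lower degree.
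Hence $I_{\CG}$ needs a generator of degree $k$.
\end{proof}

\begin{theorem}
\label{thm: optimal}
Let $\omega$ be the depth-first height function.
\begin{enumerate}
\item $\widehat{\T}_\omega$ is a regular unimodular triangulation of $\CG$ whose minimal non-faces have at most $c(G)$ elements.
Every unimodular triangulation of $\CG$ has a minimal non-face with $c(G)$ elements.
\item $I_{\CG}$ has a Gr\"obner basis of binomials of degree at most $c(G)$ with squarefree initial terms.
It is not generated by elements of degree less than $c(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion of (1) follows from Propositions~\ref{prop: upper} and~\ref{prop: refine} and Lemma~\ref{lem: bisect}.
The Stanley--Reisner ideal of a regular unimodular triangulation, which is generated by the minimal non-faces, is an initial ideal of the toric ideal \cite[Theorem 8.3 and Corollary 8.9]{Sturmfels}.
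The corresponding reduced Gr\"obner basis gives the first assertion of (2).

If $G$ has a cycle, both lower bounds follow from Lemma~\ref{lem: lower}.
Otherwise $c(G)=2$.
By \eqref{eqn: midpoints}, the pair $\{t_e,y_{ie}\}$ is then a minimal non-face of every unimodular triangulation, and $I_{\CG}$ is a nonzero ideal without linear forms.
\end{proof}

\begin{corollary}
\label{cor: flag}
The following are equivalent:
\begin{enumerate}
\item $G$ has no cycle of length three or more;
\item $\CG$ has a regular unimodular flag triangulation;
\item $\CG$ has a flag lattice triangulation;
\item $I_{\CG}$ has a quadratic Gr\"obner basis;
\item $R_G/I_{\CG}$ is Koszul;
\item $I_{\CG}$ is generated by quadrics.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: optimal}, (1) implies (2) and (4).
Clearly (2) implies (3), and (4)$\Rightarrow$(5)$\Rightarrow$(6) holds for any toric ideal \cite[Proposition 2.24]{HPPS}.
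By Lemma~\ref{lem: lower}, each of (3) and (6) implies (1).
\end{proof}

\begin{example}
Let $G$ be a tree.
The minimal non-faces of $\T_\omega$ are the $m-1$ pairs $\{t_e,y_{ie}\}$ with $\kappa(e)>1$ and $i$ the upper end of $e$.
So $\T_\omega$ is the join of a triangle and $m-1$ paths with two edges, and $\widehat{\T}_\omega$ is the join of a triangle cut into four pieces and $m-1$ paths with four edges.
The Gr\"obner basis consists of $6m$ quadrics.

No good term order achieves this when $m\geq2$.
Indeed, a path of length two gives a cubic zig-zag binomial in the Gr\"obner basis of \cite[Theorem 2.9]{JSV}, and neither of its monomials is divisible by a quadratic leading term of that basis.
\end{example}

\section{Triangulations with the Minimum Number of Facets}
\label{sec: minimal}

In this section, we prove Theorem~\ref{thm: B}.
We first show that the facets of any vertex triangulation, regular or not, partition a set that depends only on $G$.

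\begin{definition}
A \emph{marked forest} is a pair $(F,Q)$ of a forest $F$ and a set $Q\subseteq E\setminus F$.
It \emph{fits} a spanning tree $S$ of $D_G$ if
\begin{itemize}
\item[(i)] $F$ contains all double edges of $S$, and every other edge of $F$ is triple;
\item[(ii)] $Q$ contains all squiggly edges and no directed edge of $S$.
\end{itemize}
\end{definition}

The double and triple edges of $S$ together form a forest, since $S$ has no cycle.
So the marked forests that fit $S$ are obtained from $(F_S,Q_S)$ by independent choices at the anchoring edges.
Each triple edge is added to $F$, to $Q$ or to neither, and each other anchoring edge is added to $Q$ or not.

\begin{proposition}
\label{prop: fit}
Let $\T$ be a vertex triangulation of $\CG$.
Every marked forest fits exactly one facet of $\T$.
\end{proposition}

\begin{proof}
Let $(F,Q)$ be a marked forest.
With $u=\sum_{i\in V}x_i$ as before, put
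\[
x_F=\sum_{e\in F}x_e,\qquad w=\sum_{e\notin F\cup Q}x_e-\sum_{e\in Q}x_e,\qquad p=x_F+\varepsilon u+\varepsilon^2w.
\]
Since $-x_e=t_e-x_i-x_j$ for $e=ij$, the point $p$ lies in the cone over $\CG$ for small $\varepsilon>0$.
We take $\varepsilon$ so small that, for every facet $S$ and every $a\in S$, the sign of $\lambda_a(p)$ is that of the first nonzero number among $\lambda_a(x_F)$, $\lambda_a(u)$, $\lambda_a(w)$.

Suppose that $(F,Q)$ fits $S$.
By (i), the expansion of $x_F$ in the basis $S$ is
\begin{equation}
\label{eqn: xF}
x_F=\tfrac12\sum_{e=ij\in F}(y_{ie}+y_{je}).
\end{equation}
Hence $\lambda_a(p)>0$ over double edges.
The same holds over anchoring edges by Lemma~\ref{lem: anchors}, and over squiggly and directed edges by \eqref{eqn: single} and (ii).
So $p$ lies in the interior of the cone over $S$, and this can happen for at most one facet.

For existence, let $S$ be a facet whose cone contains $p$.
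Then all $\lambda_a(x_F)$ are nonnegative.
By Lemma~\ref{lem: forest}, the expansion of $x_F$ is again \eqref{eqn: xF}, so every edge of $F$ is double or triple.
Over a double edge outside $F$ there would be a point $a$ with $\lambda_a(x_F)=0$ and $\lambda_a(u)<0$, by Lemma~\ref{lem: anchors}.
This is impossible, and (i) follows.
If $e$ is squiggly or directed, then $e\notin F$ and $p_e=\varepsilon^2w_e$.
Now \eqref{eqn: single} gives (ii).
\end{proof}

\begin{theorem}
\label{thm: h}
Every vertex triangulation $\T$ of $\CG$ has $h$-polynomial
\[
h(\T;q)=(1+q)^{m-n}\,\Phi_G(q).
\]
In particular, it has $2^{m-n}\Phi_G(1)$ facets.
\end{theorem}

\begin{proof}
Let $p=u+\varepsilon\sum_{e\in E}x_e$ for small $\varepsilon>0$.
This point lies in the cone over $\CG$.
By Lemma~\ref{lem: anchors} and \eqref{eqn: single}, its coordinates $\lambda_a(p)$ with respect to a facet $S$ are all nonzero, and exactly $|F_S|+|Q_S|$ of them are negative.
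The half-open decomposition determined by $p$ \cite[Lemma 5.3.4]{BS} partitions the faces of $\T$ into the intervals between $\{a\in S:\lambda_a(p)<0\}$ and $S$.
Therefore
\[
h(\T;q)=\sum_Sq^{|F_S|+|Q_S|}.
\]

Give the marked forest $(F,Q)$ the weight $(q+q^2)^{|F|}q^{|Q|}$.
Summing first over $Q$ shows that the total weight is $(1+q)^m\Phi_G(q)$.
Now let $S$ be a facet with $\tau$ triple edges and $\rho$ other anchoring edges.
It has $\rho+2\tau$ anchors, so $|F_S|+\rho+2\tau=n$ by Lemma~\ref{lem: anchors}.
The marked forests that fit $S$ have total weight
\[
(q+q^2)^{|F_S|}\,q^{|Q_S|}\,(1+q)^{\rho}\,(1+2q+q^2)^{\tau}=(1+q)^n\,q^{|F_S|+|Q_S|}.
\]
By Proposition~\ref{prop: fit}, summing over $S$ gives $(1+q)^m\Phi_G(q)=(1+q)^nh(\T;q)$.
\end{proof}

Together with Lemma~\ref{lem: trees}, this recovers the normalized volume $2^m\Phi_G(1)$ of $\CG$, which was first computed in \cite{BFS}.

\begin{theorem}
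\label{thm: minimal}
Every family of simplices whose union is $\CG$ has at least $2^{m-n}\Phi_G(1)$ members.
A triangulation of $\CG$ attains this bound if and only if it is a vertex triangulation.
\end{theorem}

\begin{proof}
The absolute value of the determinant is convex in each column.
Its maximum over $(n+m)$-tuples of points of $\CG$ is thus attained at a tuple of vertices, and it equals $2^n$ by Lemma~\ref{lem: trees}.
Since $\CG$ has normalized volume $2^m\Phi_G(1)$, the bound follows.
Vertex triangulations attain it by Theorem~\ref{thm: h}.

Conversely, let $\T$ attain the bound, so that all its facets have the maximal volume $2^n$.
Suppose that a vertex $a$ of $\T$ is not a vertex of $\CG$.
Then there is a vector $w\neq0$ with $a\pm w\in\CG$.
The facets having $a$ as a vertex cover a neighborhood of $a$ in $\CG$.
After shrinking $w$, we may therefore assume that $a+w$ lies in such a facet $S$.
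Replacing $a$ by $a\pm w$ multiplies $\det S$ by $1\pm\lambda_a(w)$, where $\lambda_a$ refers to the basis $S$.
By maximality, $\lambda_a(w)=0$.
So the point $a+w\in\conv S$ has barycentric coordinate $1$ at $a$.
This forces $w=0$, a contradiction.
\end{proof}

In particular, the depth-first triangulation $\T_\omega$ of Section~\ref{sec: grobner} is optimal in both respects.
It has the fewest facets among all triangulations, and by Proposition~\ref{prop: upper} its minimal non-faces have at most $c(G)$ elements.

\section{The Facets of Regular Minimal Triangulations}
\label{sec: facets}

By Theorem~\ref{thm: minimal}, the regular minimal triangulations are the $\T_\omega$ for generic $\omega\colon A_G\to\RR$.
In this section, we fix any such $\omega$, with $\omega(t_e)=0$, and list the facets of $\T_\omega$.

Let $F$ be a forest.
The equations
\[
\xi_i-\xi_j=\omega_{ie}-\omega_{je}\qquad(e=ij\in F)
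\]
determine $\xi\in\RR^V$ up to an additive constant on each component of $(V,F)$.
Let $\xi^F$ be the solution in which these constants are as large as possible subject to $\xi_i\leq\omega_{ie}$ for all $e\in E$ and all ends $i$ of $e$.
Let $R(F)$ be the set of edges $e$ such that $\xi^F_i=\omega_{ie}$ for some end $i$.

\begin{theorem}
\label{thm: facets}
The facets of $\T_\omega$ are in bijection with the marked forests $(F,Q)$ such that $F\cup Q$ is disjoint from $R(F)$.
The facet corresponding to $(F,Q)$ consists of
\begin{enumerate}
\item the points $t_e$ with $e\in Q\cup R(F)$, and
\item the points $y_{ie}$ such that $e\notin Q$ and $i$ minimizes $\omega_{ie}-\xi^F_i$ among the ends of $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(F,Q)$ be any marked forest.
Put $s_e=0$ for $e\in Q$, and $s_e=\min_i(\omega_{ie}-\xi_i^F)\geq0$ for $e\notin Q$, where $i$ runs over the ends of $e$.
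Define a linear functional by $\ell(b_i)=\xi^F_i$ and $\ell(b_e)=-s_e$.
Then $\ell(t_e)=-s_e\leq0$ and $\ell(y_{ie})=\xi^F_i+s_e\leq\omega_{ie}$, so $\ell$ is feasible.
Let $S(F,Q)$ be its tight set.

This set contains $t_e$ for $e\in Q$, at least one $y$-point over each $e\notin Q$, and both $y$-points over each $e\in F$.
It contains both $t_e$ and $y_{ie}$ if and only if $\xi^F_i=\omega_{ie}$.
By the maximality of $\xi^F$, such an equality holds at some vertex of every component of $(V,F)$.
Hence $S(F,Q)$ connects every node of $D_G$ to $*$.
As $\omega$ is generic, $S(F,Q)$ is a spanning tree and thus a facet.
Its set of anchoring edges is $R(F)$.

All vertices of $G$ are already connected to $*$ through anchors and edges of $F$.
A double edge outside $F$ would therefore close a cycle, so there is none.
It follows that $(F,Q)$ fits $S(F,Q)$.
By Proposition~\ref{prop: fit}, the marked forests with $S(F,Q)=S$ are then exactly those that fit $S$.
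Among them, $(F_S,Q_S)$ is the only one that contains no anchoring edge.
This proves the bijection.
If $Q\cap R(F)=\emptyset$, the tight set is the one described in (1) and (2).
\end{proof}

The facets of the unimodular refinement $\widehat{\T}_\omega$ can now be read off from the proof of Proposition~\ref{prop: refine}.
In a facet $S$ of $\T_\omega$, replace one point of each two-element set $S_e$ by the midpoint of $S_e$, and replace each three-element set $S_e$ by one of its four triangles.

Finally, we compute the canonical form.
It is the product of the standard projective measure and a rational function $\Psi_G(p)$ on $\RR^{V\cup E}$.
This function is additive over the facets of a triangulation, and a simplex $S$ contributes $\big(|\det S|\prod_{a\in S}\lambda_a(p)\big)^{-1}$; see \cite{ABL,Lam}.
For $U\subseteq V\cup E$, put
\[
L_U(p)=\sum_{i\in U\cap V}\Big(p_i+\sum_{e\ni i}p_e\Big)-2\sum_{e\in U\cap E}p_e,
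\]
where loops are counted twice in the inner sum.
For an arc $a$ of a spanning tree $S$ of $D_G$, let $U(S,a)$ be the node set of the component of $S\setminus\{a\}$ that does not contain $*$.
Let $\sigma(S,a)=1$ if $a$ points into $U(S,a)$, and $\sigma(S,a)=-1$ otherwise.

\begin{corollary}
\label{cor: form}
We have
\[
\Psi_G(p)=2^m\sum_S\ \prod_{a\in S}\frac{\sigma(S,a)}{L_{U(S,a)}(p)},
\]
where $S$ runs over the $2^{m-n}\Phi_G(1)$ facets in Theorem~\ref{thm: facets}.
No triangulation of $\CG$ gives a formula with fewer terms.
\end{corollary}

\begin{proof}
We have $2p=\sum_{i\in V}\big(p_i+\sum_{e\ni i}p_e\big)b_i-2\sum_{e\in E}p_eb_e$.
Writing each $b_\alpha$ as the signed sum along the path from $*$ to $\alpha$ in $S$ gives $2\lambda_a(p)=\sigma(S,a)L_{U(S,a)}(p)$.
The formula follows, since $|S|=n+m$ and $|\det S|=2^n$.
The last claim is Theorem~\ref{thm: minimal}.
\end{proof}

\section{Open problems}

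Theorem~\ref{thm: optimal} determines how large the minimal non-faces must be, but not how many are needed.

\begin{problem}
Determine the least number of minimal non-faces of a regular unimodular triangulation of $\CG$.
For which graphs does $I_{\CG}$ have a Gr\"obner basis that is also a minimal generating set?
\end{problem}

By Theorem~\ref{thm: h}, all minimal triangulations of $\CG$ have the same number of faces in each dimension.
We do not know whether these numbers are minimal in the intermediate dimensions as well.

\begin{problem}
Is the $h$-polynomial of every triangulation of $\CG$ coefficientwise at least $(1+q)^{m-n}\Phi_G(q)$?
\end{problem}

\end{document}
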